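# Congruent droplets and hexagonal core shell assemblies in a weighted nonlocal isoperimetric problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the droplet regime of the planar sharp-interface model of $ABC$ triblock copolymers, for all surface tensions satisfying the triangle inequalities. Alama, Bronsard, Lu and Wang reduced it by $\Gamma$-convergence to a mass splitting problem, and asked whether the double bubbles or core shells in a minimizer are congruent. We prove that they always are, by means of a sharp fourth-order differential inequality for the weighted double bubble perimeter. We then find the phase diagram for large masses, including the range in which only core shells or only double bubbles occur. Finally, using the recently obtained universal optimality of the triangular lattice, we show that on compatible tori the global minimizers at small positive droplet size are exactly periodic hexagonal arrays of one concentric core shell.

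## 1 Introduction

Melts of $ABC$ triblock copolymers separate into fine patterns of three phases, because surface tension competes with a long range repulsion. When two phases are dilute, simulations show arrays of double bubbles, core shells or disks, usually of one size and often on a hexagonal lattice [2, 18]. Our aim is to derive these features for global minimizers of the sharp-interface form of the Nakazawa–Ohta energy [13].

Let $\mathbb T=\mathbb R^2/\Lambda_0$ be a flat torus of area one. Let $G(x)=-\frac1{2\pi}\log|x|+R(x)$ be its mean-zero Green's function. A *cluster* $\Omega=(\Omega_1,\Omega_2)$ is a pair of disjoint sets of finite perimeter, and $\Omega_0$ is the complement of their union. For surface tensions $\sigma_{ij}>0$, the weighted perimeter is
$$P_\sigma(\Omega)=\sum_{i<j}\sigma_{ij}\mathcal H^1(\partial^*\Omega_i\cap\partial^*\Omega_j)=\tfrac12\big[\beta_1P(\Omega_1)+\beta_2P(\Omega_2)+\beta_0P(\Omega_1\cup\Omega_2)\big],$$
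where $\beta_i=\sigma_{ij}+\sigma_{ik}-\sigma_{jk}$ for $\{i,j,k\}=\{0,1,2\}$. We assume the triangle inequalities $\beta_i\ge0$.

In the droplet scaling of [5, 1, 2], one fixes $M_1,M_2>0$, sets $L=|\log\eta|$, and minimizes
$$E_\eta(\Omega)=\frac{P_\sigma(\Omega)}\eta+\sum_{i,j=1}^2\frac{\Gamma_{ij}}{2L\eta^4}\int_{\Omega_i}\int_{\Omega_j}G(x-y)\,dx\,dy,\qquad |\Omega_i|=\eta^2M_i .$$
Here $\Gamma_{11},\Gamma_{22}>0$ and $\Gamma_{12}=\Gamma_{21}\ge0$.

Let $p(m)$ be the least weighted perimeter of a cluster in $\mathbb R^2$ with areas $m=(m_1,m_2)$. Put
$$Q(m)=\frac{m\cdot\Gamma m}{4\pi},\qquad e_0=p+Q,\qquad \overline{e_0}(M)=\inf\Big\{\sum_ke_0(m^k):\ \sum_km^k=M\Big\}.$$
The two $\Gamma$-limits of Alama, Bronsard, Lu and Wang [2] show that minimizers of $E_\eta$ concentrate at points. The masses solve the problem $\overline{e_0}(M)$, and the points minimize a Coulomb energy.

These theorems do not identify the solutions of $\overline{e_0}(M)$. The number of droplets was known to be finite for equal tensions [1] and for core shells [2]. For equal tensions, [1] also gives sufficient conditions for coexistence, for single bubbles only, and for one double bubble. Three questions are left open in [2]:

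1. Are droplets of the same type congruent? For one minority phase this is a result of Choksi and Peletier [5].
2. When does a minimizer contain only core shells?
3. Are lattice assemblies, known as critical points from the work of Ren–Wang [16] and Ren–Wei [17], global minimizers?

### The local isoperimetric problem

The function $p$ has no closed formula for double bubbles. In Section 2 we show that its restriction $g$ to any line nevertheless satisfies
$$g''''\le-15\,(g'')^2/g<0$$
(Theorem 2.1). Concavity of $p$ for equal tensions is due to Hutchings [7]. Our starting point is a formula for the Hessian in the pressure variables, analogous to the weighted graph Laplacian of Milman and Neeman [10].

### Assemblies of droplets

Section 3 answers the first question with no restriction on the parameters. **In every minimizer of $\overline{e_0}(M)$, all droplets of the same type have the same masses** (Theorem 3.2).

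It also answers the second question for large masses (Theorem 3.4). There is an explicit threshold $\Gamma_{12}^*>0$ above which only single bubbles occur. Below it there is a nonempty interval of compositions in which only double bubbles, or only core shells, occur. On either side of that interval they coexist with exactly one species of single bubble.

### Nonlocal effects

In Section 4 we pass from limits to minimizers at positive $\eta$. They have exactly the predicted number of components (Theorem 4.1). In the concentric core shell regime they inherit every symmetry of a nondegenerate optimal point configuration (Theorem 4.2). **On tori compatible with the triangular lattice they are exactly periodic hexagonal arrays of one core shell** (Theorem 4.4), which answers the third question in that setting.

Only Lemma 4.3 and Theorem 4.4 depend on the recent preprint [14] on universal optimality. We do not prove exact periodicity for double bubbles or tangential core shells, whose orientations are not determined at the orders considered here.

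## 2 The local isoperimetric problem

The isoperimetric inequality and comparison with two disks give
$$\sqrt\pi\big(\beta_1\sqrt{m_1}+\beta_2\sqrt{m_2}+\beta_0\sqrt{m_1+m_2}\big)\le p(m)\le p(m_1,0)+p(0,m_2).\tag{2.1}$$
Both bounds equal $2\sigma_{0i}\sqrt{\pi m_i}$ on the axes, so $p$ is continuous at points of the axes. For $m_1,m_2>0$ the isoperimetric clusters are known.

* If all $\beta_i>0$, there is a unique one up to rigid motions. It is the standard weighted double bubble, whose three circular arcs meet according to Young's law. This is Lawlor's theorem [8]; see [11] for existence and regularity.
* If $\beta_1=0$, they are the core shells: a disk of phase 2 placed anywhere inside a disk of area $m_1+m_2$ [2]. The case $\beta_2=0$ is symmetric.
* If $\beta_0=0$, they are pairs of disjoint disks.

In the last two cases the left inequality in (2.1) is an equality. In the first two cases the right inequality is strict.

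**Theorem 2.1.** *The function $p$ is smooth on $(0,\infty)^2$. For $m\in(0,\infty)^2$ and $d\in\mathbb R^2\setminus\{0\}$, the function $g(t)=p(m+td)$ satisfies*
$$g''(0)<0,\qquad g''''(0)\le-15\,\frac{g''(0)^2}{g(0)}.\tag{2.2}$$

The constant is sharp, since equality holds for $d=m$.

### 2.1 Core shells and single bubbles

*Proof of Theorem 2.1 when some $\beta_i=0$.* Here $g(t)=\sum_{j=1}^2a_j\sqrt{1+b_jt}$, with $a_j>0$ and $(b_1,b_2)\neq0$. Thus
$$g''(0)=-\tfrac14\sum a_jb_j^2,\qquad g''''(0)=-\tfrac{15}{16}\sum a_jb_j^4,$$
and (2.2) is the Cauchy–Schwarz inequality. ∎

### 2.2 Double bubbles

Assume all $\beta_i>0$. Label the arcs $k=1,0,2$, with weights $s_1=\sigma_{01}$, $s_0=\sigma_{12}$, $s_2=\sigma_{02}$. Let their common chord have length $2/r$. Let $\phi_k\in(-\pi,\pi)$ be the signed angle between arc $k$ and the chord, with $\phi_2<\phi_0<\phi_1$.

Young's law reads $\sum s_ke^{i\phi_k}=0$. Hence $\phi_1=\phi_0+\alpha_1$ and $\phi_2=\phi_0-\alpha_2$, where $\alpha_1,\alpha_2\in(0,\pi)$ are fixed and $\alpha_1+\alpha_2>\pi$. Double bubbles are therefore parametrized by $\xi=re^{i\phi_0}$ in the convex sector $\alpha_2-\pi<\phi_0<\pi-\alpha_1$.

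Write $re^{i\phi_k}=x_k+iy_k$. The $x_k$ and $y_k$ are linear functions of $\xi$, any two of the $y_k$ are independent, and
$$\sum s_kx_k=\sum s_ky_k=0.\tag{2.3}$$
Arc $k$ has length $2\phi_k/y_k$. The signed area between it and the chord is
$$S_k=(\phi_k-\sin\phi_k\cos\phi_k)/y_k^2.$$
These expressions extend smoothly to $\phi_k=0$, and $m_1=S_1-S_0$, $m_2=S_0-S_2$. Define the pressures and the half perimeter by
$$\lambda=(s_1y_1,-s_2y_2),\qquad q(\xi)=\sum s_k\frac{\phi_k}{y_k}=\tfrac12\,p(m).$$
Then $\lambda$ is a linear isomorphism in $\xi$, and $q$ is homogeneous of degree $-1$. For a vector $v$ we write $v_k=y_k(v)$, so that $\sum s_kv_k=0$.

**Lemma 2.2.** *We have $dq=-m\cdot d\lambda$ and*
$$D^2q[v,w]=\sum s_kc_kv_kw_k,\qquad c_k=r^{-3}h(\phi_k),\tag{2.4}$$
*where*
$$h(\phi)=\frac{2(\phi-\sin\phi\cos\phi)}{\sin^3\phi}=4\int_0^\infty\frac{dt}{(1+2t\cos\phi+t^2)^2}>0.$$

*Proof.* Direct differentiation gives
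$$d(\phi_k/y_k)=-r^{-2}dx_k-S_k\,dy_k,\qquad dS_k=2r^{-2}d\phi_0-c_k\,dy_k .$$
By (2.3), $dq=-\sum s_kS_k\,dy_k$. This equals $-m\cdot d\lambda$, because $s_0y_0=\lambda_2-\lambda_1$. On differentiating again, the term containing $d\phi_0$ drops out by (2.3). ∎

The next lemma is the main step.

**Lemma 2.3.** *Given $v$, define $w$ by $D^3q[v,v,\cdot]+D^2q[w,\cdot]=0$. Then*
$$D^4q[v,v,v,v]\le\tfrac43D^2q[w,w].$$

*Proof.* The integral formula for $h$ shows that $h'=3\omega h\sin\phi$ for a smooth function $\omega>0$. The closed formula gives $h'\sin\phi+3h\cos\phi=4$. This identity and its derivative say that
$$\omega\sin^2\phi+\cos\phi=\frac4{3h},\qquad h''-3h=-12\,\omega h\cos\phi.\tag{2.5}$$

By homogeneity we may take $r=1$. Write $v=(a+ib)\xi$ and $\omega_k=\omega(\phi_k)$. Let dots denote derivatives along $\xi+tv$ at $t=0$. On this line $r(t)=|1+t(a+ib)|$, and each angle increases by $bt-abt^2+O(t^3)$. Therefore
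$$\dot c_k=-3c_k(a-b\,\omega_k\sin\phi_k),$$
and, by (2.5),
$$\ddot c_k=\big[12a^2h-8ab\,h'+b^2(h''-3h)\big](\phi_k)=\frac43\frac{\dot c_k^2}{c_k}-16b^2\omega_k.\tag{2.6}$$

By (2.4), the equation for $w$ is $\sum s_k(\dot c_kv_k+c_kw_k)\,dy_k=0$. Up to a factor, (2.3) is the only linear relation among the $y_k$. So there is a number $\nu$ with
$$\dot c_kv_k+c_kw_k=\nu\qquad(k=0,1,2).\tag{2.7}$$

Set $Y=\sum s_k\omega_kv_k^2$ and $Z=\sum s_k/c_k$. Multiply (2.7) by $s_k/c_k$ and sum, using $\sum s_kv_k=\sum s_kw_k=0$:
$$\nu Z=3b\sum s_k\omega_kv_k\sin\phi_k.$$
By (2.5) and $\sum s_k\cos\phi_k=0$, we have $\sum s_k\omega_k\sin^2\phi_k=\frac43Z$. The Cauchy–Schwarz inequality thus gives $\nu^2Z\le12b^2Y$. Finally, (2.6) and (2.7) yield
$$\begin{aligned}
D^4q[v,v,v,v]=\sum s_k\ddot c_kv_k^2&=\frac43\sum s_k\frac{(\nu-c_kw_k)^2}{c_k}-16b^2Y\\
&=\frac43D^2q[w,w]+\frac43\big(\nu^2Z-12b^2Y\big).
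\end{aligned}$$
The last term is nonpositive. ∎

*Proof of Theorem 2.1, remaining case.* By Lemma 2.2, $D^2q>0$ and $m=-\nabla_\lambda q$. Hence $\xi\mapsto m$ is a diffeomorphism from the sector onto its image. The image is $(0,\infty)^2$, since a double bubble exists for all areas. Euler's identity gives $m\cdot\lambda=q$. So $p=q+m\cdot\lambda$ and $dp=\lambda\cdot dm$.

Let $\xi(t)$ correspond to $m+td$. Then
$$g'=d\cdot\lambda(\xi(t)),\qquad D^2q[\xi',\cdot]=-d\cdot\lambda(\cdot).$$
With $v=\xi'(0)\ne0$ this gives $g''(0)=-D^2q[v,v]<0$ and $g''''(0)=-D^2q[v,\xi'''(0)]$.

Differentiating the second identity once shows that $w=\xi''(0)$ is the vector of Lemma 2.3. Differentiating it twice and evaluating on $v$ gives
$$g''''(0)=D^4q[v,v,v,v]+3D^3q[v,v,w]=D^4q[v,v,v,v]-3D^2q[w,w]\le-\tfrac53D^2q[w,w].$$
By homogeneity, $D^2q[\xi,\xi]=2q=g(0)$ and $D^2q[w,\xi]=-D^3q[v,v,\xi]=3D^2q[v,v]$. Cauchy–Schwarz gives $D^2q[w,w]\ge9g''(0)^2/g(0)$, and (2.2) follows. ∎

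In particular, $p$ is continuous and concave on $[0,\infty)^2$.

## 3 The geometry of minimizing configurations

A *configuration* is a finite or countable family of nonzero vectors $m^k\in[0,\infty)^2$, called its components. A component is of *type $i$* if only $m^k_i$ is positive, and *mixed* if both entries are. We write $|m|=m_1+m_2$.

### 3.1 Congruence

**Lemma 3.1.** *Let $(m_n^k)_k$ be configurations of total mass $M$, ordered by decreasing $|m_n^k|$ and padded with zeros. Suppose $\sum_ke_0(m_n^k)\to\overline{e_0}(M)$. Then a subsequence converges in $\ell^1$, and the nonzero limits form a minimizing configuration.*

*Proof.* Since $e_0(m)\ge c\sqrt{|m|}$, we have $|m_n^k|\le Ck^{-2}$. This gives compactness in $\ell^1$. Fatou's lemma gives minimality. ∎

**Theorem 3.2 (Congruence).** *Minimizing configurations for $\overline{e_0}(M)$ exist. In each of them, any two components of the same type are equal, and so there are only finitely many components. If a mixed component $m$ occurs at least twice, then $D^2e_0(m)$ is positive definite.*

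*Proof.* Existence follows from Lemma 3.1. Suppose $m+d$ and $m-d$ are components of the same type, with $d\neq0$. The function
$$H(t)=e_0(m+td)+e_0(m-td)$$
is smooth and even on a neighborhood of $[-1,1]$. It has a local minimum at $t=1$.

Since $Q$ is quadratic, $H''''<0$. This follows from Theorem 2.1 for mixed components, and from $(\sqrt t)''''<0$ for the others. As $H'''(0)=0$, the function $H''$ is strictly decreasing on $[0,1]$. Its integral there is $H'(1)-H'(0)=0$. Hence $H''(1)<0$, a contradiction.

Now suppose a mixed $m$ occurs twice, and take any $d\ne0$. Then the even function $H$ has a local minimum at $0$, and $H''''(0)<0$. This forces $H''(0)>0$. ∎

Thus all double bubbles in a minimizer are congruent, and all core shells have the same two radii. The proof applies equally to local minimizers.

### 3.2 The phase diagram

When $\beta_0=0$, a mixed component is just two single bubbles. **From now on we assume $\beta_0>0$.**

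For $\tau\in[0,1]$ let $\hat m_\tau=(1-\tau,\tau)$. The least energy per unit mass at composition $\tau$ is
$$\psi(\tau)=\min_{s>0}\frac{e_0(s\hat m_\tau)}s=3\Big(\frac{p(\hat m_\tau)^2\,Q(\hat m_\tau)}4\Big)^{1/3}.$$
It is attained only by the droplet
$$m(\tau)=\Big(\frac{p(\hat m_\tau)}{2Q(\hat m_\tau)}\Big)^{2/3}\hat m_\tau .$$
Let $\bar\psi$ be the convex envelope of $\psi$. With $\gamma_i=(\sigma_{0i}^2\Gamma_{ii})^{1/3}$, define
$$\Gamma_{12}^*=\sup_{m_1,m_2>0}\frac1{2m_1m_2}\Big[\frac{4\pi(\gamma_1m_1+\gamma_2m_2)^3}{p(m)^2}-\Gamma_{11}m_1^2-\Gamma_{22}m_2^2\Big].\tag{3.1}$$
The formula for $\psi$ shows that $\psi$ falls below its chord over $[0,1]$ somewhere if and only if $\Gamma_{12}<\Gamma_{12}^*$.

**Lemma 3.3.** *We have $0<\Gamma_{12}^*<\infty$. If $\Gamma_{12}<\Gamma_{12}^*$, there are $0\le\tau_1<\tau_2\le1$ such that*
$$\{\bar\psi<\psi\}=(0,\tau_1)\cup(\tau_2,1),$$
*and $\psi$ is strictly convex on $[\tau_1,\tau_2]$. Moreover, $\tau_1>0$ if $\beta_2>0$, and $\tau_2<1$ if $\beta_1>0$.*

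*Proof.* The quotient in (3.1) is homogeneous of degree zero. It is bounded above near the axes because $p(m)^2\ge4\pi\sigma_{0i}^2m_i$. So $\Gamma_{12}^*<\infty$. When $\Gamma_{12}=0$, the strict upper bound in (2.1) gives $e_0(m(0)+m(1))<e_0(m(0))+e_0(m(1))$. Then $\psi$ falls below its chord, so $\Gamma_{12}^*>0$.

We claim that *an affine minorant of $\psi$ touches it at no more than one point of $(0,1)$.* Write the minorant as $\tau\mapsto\mu\cdot\hat m_\tau$. Then $e_0(m)\ge\mu\cdot m$ for all $m$, with equality at $m(\tau)$ for each contact point $\tau$. Two interior contact points would give a minimizing configuration with two different mixed components. This contradicts Theorem 3.2.

Let $\Gamma_{12}<\Gamma_{12}^*$, so that $\bar\psi$ is not affine. On each component of $\{\bar\psi<\psi\}$ it is affine, and it agrees with $\psi$ at the endpoints. By the claim, each component has exactly one of $0,1$ as an endpoint. This gives the stated form with $\tau_1\le\tau_2$. The claim also gives strict convexity.

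If $\tau_1=\tau_2$, this point is interior and $\psi$ is differentiable there. Then $\bar\psi$ is differentiable there too, and hence affine on $[0,1]$, which is false.

If $\beta_2>0$, then (2.1) gives $\psi(\tau)\ge\psi(0)+c\sqrt\tau$ for small $\tau$. So $\psi$ is not convex near $0$, and $\tau_1>0$. The other endpoint is treated in the same way. ∎

**Theorem 3.4 (Phase diagram).** *Let $I$ be a compact subset of one of the intervals in the table. If $M_2/|M|\in I$ and $|M|$ is sufficiently large, then every minimizing configuration contains exactly the types listed.*

| Coupling | Interval | Types present |
|---|---|---|
| $\Gamma_{12}<\Gamma_{12}^*$ | $(0,\tau_1)$ | mixed and type 1 |
| $\Gamma_{12}<\Gamma_{12}^*$ | $(\tau_1,\tau_2)$ | mixed only |
| $\Gamma_{12}<\Gamma_{12}^*$ | $(\tau_2,1)$ | mixed and type 2 |
| $\Gamma_{12}>\Gamma_{12}^*$ | $(0,1)$ | type 1 and type 2 |

*In the second row the configuration consists of $N$ copies of $M/N$, where $N$ is $(2Q(M)/p(M))^{2/3}$ rounded up or down.*

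*Moreover, if $\Gamma_{12}<\Gamma_{12}^*$, $\tau\in(\tau_1,\tau_2)$ and $M=Nm(\tau)$ for any integer $N\ge1$, then $N$ copies of $m(\tau)$ is the only minimizing configuration.*

*Proof.* For $\tau\in I$, let $t\mapsto\mu\cdot\hat m_t$ be the tangent line to $\bar\psi$ at $\tau$. Put $\mathcal D(m)=e_0(m)-\mu\cdot m\ge0$. By Lemma 3.3 and (3.1), the zero set of $\mathcal D$ is $\{0\}\cup\mathcal Z$, where in the four rows respectively
$$\mathcal Z=\{m(0),m(\tau_1)\},\quad\{m(\tau)\},\quad\{m(\tau_2),m(1)\},\quad\{m(0),m(1)\}.$$
The energy of a configuration is $\mu\cdot M+\sum_k\mathcal D(m^k)$, so the last assertion of the theorem follows.

Now take minimizing configurations with total masses $M_n$, where $|M_n|\to\infty$ and the compositions lie in $I$ and converge to $\tau$. Define $\mu_n,\mathcal D_n,\mathcal Z_n$ as above, so that $\mu_n\to\mu$. We may assume that the set of types present does not depend on $n$. We must show that it is the set of types in $\mathcal Z$.

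*Step 1: the limits.* Write $M_n=\sum_{z\in\mathcal Z_n}a_zz$, with $a_z\to\infty$. As a competitor, take $\lceil a_z\rceil$ copies of $a_zz/\lceil a_z\rceil$ for each $z$. Since $\mathcal D_n(sz)\le C(s-1)^2$ near $s=1$, minimality gives
$$\sum_k\mathcal D_n(m_n^k)\le C\sum_za_z^{-1}\to0 .$$
By Theorem 3.2, the components of each type have a common value. Along a subsequence, this value converges to a point of $\{0\}\cup\mathcal Z$.

Components tending to $0$ have total mass $o(1)$, because $\mathcal D_n(m)\ge|m|$ near $0$. Dividing by $|M_n|$, we see that $\hat m_\tau$ is a nonnegative combination of the nonzero limits. Therefore every point of $\mathcal Z$ is the limit of some type.

*Step 2: the multipliers.* By minimality, $\partial_ie_0(m_n^k)$ has one value $\kappa_{i,n}$ for all components containing phase $i$. Suppose such components converge to $z$. Since $p$ is concave, we can bound $\partial_ip$ by difference quotients and pass to the limit.

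If $z_i>0$, then $t\mapsto\mathcal D(z+t\mathbf e_i)$ has derivative zero at $0$, and we obtain $\kappa_{i,n}\to\mu_i$. By Step 1 this case occurs for both $i=1$ and $i=2$.

If $z_i=0$, the one-sided bound gives
$$\liminf_n\kappa_{i,n}\ge\mu_i+\mathcal D(z+\varepsilon\mathbf e_i)/\varepsilon-C\varepsilon\qquad\text{for all }\varepsilon>0.$$
Since $\kappa_{i,n}\to\mu_i$, it follows that
$$\mathcal D(z+\varepsilon\mathbf e_i)\le C\varepsilon^2.\tag{3.2}$$

*Step 3: conclusion.* Inequality (3.2) fails for $z=0$, so no type converges to $0$. Components of type $i$ therefore converge to a point of type $i$.

In the first three rows, $\mathcal Z$ contains a mixed point. It can only be the limit of the mixed components.

In the last row, $\mu$ does not depend on $\Gamma_{12}$, and $\mathcal D\ge0$ also holds at $\Gamma_{12}=\Gamma_{12}^*$. Hence
$$\mathcal D(m)\ge(\Gamma_{12}-\Gamma_{12}^*)\,m_1m_2/2\pi .$$
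So (3.2) fails at both points of $\mathcal Z$, and there are no mixed components.

In all cases the types present are those of $\mathcal Z$. The value of $N$ follows by minimizing $Ne_0(M/N)=\sqrt N\,p(M)+Q(M)/N$. ∎

**Remark 3.5.** All three types can coexist at the threshold. If all $\beta_i>0$, then by (2.1) the quotient in (3.1) tends to $-\infty$ at the axes. So for $\Gamma_{12}=\Gamma_{12}^*$ the chord touches $\psi$ at some interior $\tau$, and $\{m(0),m(\tau),m(1)\}$ is a minimizing configuration.

## 4 The nonlocal problem in the droplet regime

### 4.1 The structure of minimizers

For a planar cluster $A$ with areas $m$, set
$$f(A)=\sum_{i,j}\frac{\Gamma_{ij}}{4\pi}\int_{A_i}\int_{A_j}\log\frac1{|y-y'|}\,dy\,dy'+\tfrac12R(0)\,m\cdot\Gamma m .$$
Let $f_0(m)$ be the minimum of $f$ over isoperimetric clusters with areas $m$.

If $\beta_1=0$ and the core is displaced from the center by $z$, then
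$$f(A)=\text{const}+\tfrac14(\Gamma_{11}-\Gamma_{12})\,m_2|z|^2.\tag{4.1}$$
Indeed, the potential of a disk centered at $0$ equals $\text{const}-|y|^2/4$ inside it. Thus optimal core shells are concentric when $\Gamma_{12}<\Gamma_{11}$, as shown in [2].

The second $\Gamma$-limit of [2] and the one-species Coulomb energy are
$$F_0=\sum_kf_0(m^k)+\frac12\sum_{k\ne l}(m^k\cdot\Gamma m^l)\,G(x^k-x^l),\qquad W_N(x)=\sum_{k\ne l}G(x^k-x^l).$$
If the configuration consists of $N$ equal components, minimizing $F_0$ over positions is the same as minimizing $W_N$.

**Theorem 4.1.** *Let $\Omega_\eta$ minimize $E_\eta$, with $\eta\to0$. Along a subsequence there are a minimizing configuration $m^1,\dots,m^K$, distinct points $x^k$, and isoperimetric clusters $A^k$ with areas $m^k$, such that:*

1. *For small $\eta$, the set $\Omega_{1,\eta}\cup\Omega_{2,\eta}$ has exactly $K$ indecomposable components. They are occupied by clusters $x_\eta^k+\eta A_\eta^k$, with $x_\eta^k\to x^k$ and $A_\eta^k\to A^k$ in $L^1$.*
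2. *The family $(m^k,x^k)$ minimizes $F_0$ over all minimizing configurations and all positions, and $f(A^k)=f_0(m^k)$.*
3. *If $\beta_1=0$, the boundaries of $A^k_{1,\eta}\cup A^k_{2,\eta}$ and $A^k_{2,\eta}$ converge in $C^1$ to the limiting circles. The set $A^k_{2,\eta}$ is empty if $m_2^k=0$.*

*Proof. Step 1: expansion.* This step follows [1, 2]. Placing optimal clusters at distinct points gives
$$\limsup_{\eta\to0}L\big(E_\eta(\Omega_\eta)-\overline{e_0}(M)\big)\le\inf F_0.\tag{4.2}$$
As $G$ is bounded below, $P_\sigma(\Omega_\eta)\le C\eta$. By [2, Section 4.2], which rests on [4], such a cluster splits into at most countably many indecomposable pieces $x_\eta^k+\eta A_\eta^k$. The $A_\eta^k$ lie in a fixed ball, and $P_\sigma$ is additive over the pieces. Order them by decreasing mass $|m_\eta^k|$. Then
$$E_\eta(\Omega_\eta)=\sum_k\big[P_\sigma(A_\eta^k)+Q(m_\eta^k)\big]+L^{-1}\Phi_\eta,\tag{4.3}$$
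where
$$\Phi_\eta=\sum_{k,l,i,j}\frac{\Gamma_{ij}}2\int_{A^k_{i,\eta}}\int_{A^l_{j,\eta}}\mathcal K_\eta^{kl}(y-y')\,dy\,dy' .$$
The kernels are
$$\mathcal K^{kk}_\eta(y)=-\tfrac1{2\pi}\log|y|+R(\eta y),\qquad \mathcal K_\eta^{kl}(y)=G(x_\eta^k-x_\eta^l+\eta y)\quad(k\ne l).$$

All kernels are uniformly bounded below. Hence the sum in (4.3) tends to $\overline{e_0}(M)$. By Lemma 3.1 and Theorem 3.2, the masses converge in $\ell^1$ to a minimizing configuration with $K<\infty$ components. By compactness and lower semicontinuity, for $k\le K$ the clusters $A_\eta^k$ converge to isoperimetric clusters $A^k$. We may also assume $x^k_\eta\to x^k$.

We have $\Phi_\eta\le L(E_\eta-\overline{e_0}(M))$, and the terms of $\Phi_\eta$ involving an index larger than $K$ sum to at least $-o(1)$. Fatou's lemma and (4.2) give
$$\sum_{k\le K}f(A^k)+\frac12\sum_{k\ne l}(m^k\cdot\Gamma m^l)\,G(x^k-x^l)\le\inf F_0 ,$$
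where $G(0)=+\infty$.

Each coefficient $m^k\cdot\Gamma m^l$ is positive. Otherwise $\Gamma_{12}=0$ and both types of single bubble occur, and merging two of them lowers the energy. So the points $x^k$ are distinct, and assertion 2 follows.

*Step 2: removing the mass constraints.* We claim that for small $\eta$ and every cluster $\Omega'$,
$$P_\sigma(\Omega_\eta)\le P_\sigma(\Omega')+C\eta\delta\qquad\text{whenever}\quad\delta:=\eta^{-2}\sum_i|\Omega_i'\triangle\Omega_{i,\eta}|\le\delta_0.\tag{4.4}$$
We use Almgren's volume-fixing argument [9, Chapter 29]. We may assume $P_\sigma(\Omega')\le C\eta$.

Both phases occur in the limit. So there are fields $X_j^k\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ with $\sum_k\int_{A_i^k}\operatorname{div}X_j^k=\delta_{ij}$. For $t\in\mathbb R^2$ define
$$T_t(x)=x+\eta\sum_{j,k}t_jX_j^k\big((x-x_\eta^k)/\eta\big).$$
The map $t\mapsto(\eta^{-2}|T_t\Omega'_i|)_i$ is a quadratic polynomial with bounded coefficients, and its linear part is close to the identity. Hence some $t$ with $|t|\le C\delta$ restores both masses.

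This deformation changes $P_\sigma$ by at most $C\eta\delta$. It changes each set by an area of at most $C\eta^2\delta$ [9, Lemma 17.9]. Also $\int_F|G(x-y)|\,dy\le C\eta^2L$ whenever $|F|\le C\eta^2$. So the nonlocal energies of $T_t\Omega'$ and $\Omega_\eta$ differ by at most $C\delta$. Minimality now gives (4.4).

Apply (4.4) with $\Omega'$ the union of the first $K$ pieces, so that $\delta\to0$. The isoperimetric inequality for the discarded pieces gives $c\sqrt\delta\le C\delta$. Thus $\delta=0$ for small $\eta$, which proves assertion 1.

*Step 3: regularity.* Let $\beta_1=0$, $U=A^k_{1,\eta}\cup A^k_{2,\eta}$ and $V=A^k_{2,\eta}$. Then $P_\sigma(A^k_\eta)=\sigma_{01}P(U)+\sigma_{12}P(V)$, and (4.4) lets us compare $(U,V)$ with nearby nested pairs.

Suppose $F$ differs from $V$ only in a small ball. Comparison with $(U\cup F,V)$ and with $(U,F\cap U)$ gives
$$P(U)\le P(U\cup F)+C|F\triangle V|,\qquad P(V)\le P(F\cap U)+C|F\triangle V| .$$
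Add these and use $P(U\cup F)+P(U\cap F)\le P(U)+P(F)$. The result is $P(V)\le P(F)+C|F\triangle V|$.

If $F$ differs from $U$ only in a small ball, comparison with $(F\cup V,V)$ and $(U,F\cap V)$ gives $P(U)\le P(F)+C|F\triangle U|$ in the same way.

So $U$ and $V$ are almost minimizers of perimeter, uniformly in $\eta$. For such sets, $L^1$ convergence to a disk implies $C^1$ convergence of the boundaries, and sets tending to the empty set are eventually empty [9, Chapters 21 and 26]. This proves assertion 3. ∎

### 4.2 Exact symmetry

Call a minimizer of $W_N$ *nondegenerate* if the Hessian there vanishes only on common translations. The next proof uses the second variation near circles, in the spirit of [3, 6].

**Theorem 4.2.** *Let $\beta_1=0$ and $\Gamma_{12}<\Gamma_{11}$. Suppose that the only minimizing configuration for $\overline{e_0}(M)$ is $N\ge2$ copies of $m=M/N$, and that all minimizers of $W_N$ are nondegenerate. Then for small $\eta$, every minimizer of $E_\eta$ consists, after a translation, of $N$ core shells near the points of a minimizer $x_*$ of $W_N$. It is invariant under every isometry of $\mathbb T$ that permutes these points.*

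*Proof.* It suffices to consider a sequence as in Theorem 4.1, with limit points $x_*$.

*Step 1: coordinates.* Let $\pi r_1^2=m_1+m_2$ and $\pi r_2^2=m_2$. For small $u\in C^1(S^1)$ put
$$B_j(u)=\{\rho e^{i\theta}:\rho^2<r_j^2(1+u(\theta))\}.$$
Its area is an affine function of $u$. By Theorem 4.1 and (4.1), we can write
$$\Omega_1\cup\Omega_2=\bigcup_k\big(x^k+\eta B_1(u_1^k)\big),\qquad\Omega_2=\bigcup_k\big(x^k+\eta z^k+\eta B_2(u_2^k)\big),$$
with $x\to x_*$, $z\to0$, and $u\to0$ in $C^1$.

As the center of each of these sets $B$ we take the unique minimizer of $c\mapsto\int_B|y-c|\,dy$. Its first-order condition, the mass constraints and a translation give
$$\int u_j^ke^{i\theta}d\theta=0,\qquad\sum_k\int u_j^k\,d\theta=0,\qquad\sum_k(x^k-x_*^k)=0.\tag{4.5}$$
These constraints are linear. Let $\mathcal N$ be the convex set of $(x,z,u)$ satisfying (4.5) and $|x-x_*|+|z|+\|u\|_{C^1}<\varepsilon$. For small $\varepsilon$ and $\eta$ its elements describe admissible clusters, and (4.3) becomes
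$$E_\eta=\mathcal P(u)+L^{-1}\Phi_\eta(x,z,u).$$
We show that $E_\eta$ is strictly convex on $\mathcal N$. Primes on functionals denote derivatives along a segment with direction $(\dot x,\dot z,\dot u)$.

*Step 2: the leading term.* We have
$$P(B_j(u))=r_j\int\Big(1+u+\frac{u_\theta^2}{4(1+u)}\Big)^{1/2}d\theta.$$
Its second derivative at $u=0$ is $\frac{r_j}4\int(\dot u_\theta^2-\dot u^2)\,d\theta$. This is coercive in $H^1$ on the Fourier modes of order at least two. Modes of order one are excluded by (4.5).

The constant modes, together with $Q$, contribute $\sum_kD^2e_0(m)[\dot m^k,\dot m^k]$. This is positive definite by Theorem 3.2. On $\mathcal N$ the coefficients of the second derivative change by $O(\varepsilon)$. Hence, for small $\varepsilon$,
$$\mathcal P''\ge c\|\dot u\|_{H^1}^2.\tag{4.6}$$

*Step 3: the remainder.* The functional $\Phi_\eta$ is a linear combination of three kinds of terms.

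(a) The self-interactions $J=\iint_{B_j(u)\times B_j(u)}\log|y-y'|$. Let $\gamma=r_j\sqrt{1+u}\,e^{i\theta}$ and $\mathcal V=\int_{B_j(u)}\log|\cdot-y'|\,dy'$. Then $J'=r_j^2\int\mathcal V(\gamma)\dot u\,d\theta$, and
$$J''=r_j^2\int\nabla\mathcal V(\gamma)\cdot\dot\gamma\,\dot u\,d\theta+\frac{r_j^4}2\iint\log|\gamma(\theta)-\gamma(\theta')|\,\dot u(\theta)\dot u(\theta')\,d\theta\,d\theta' .$$
Here $\nabla\mathcal V$ is bounded, $|\dot\gamma|\le C|\dot u|$, and the kernel is uniformly integrable. So $|J''|\le C\|\dot u\|_{L^2}^2$.

(b) The logarithmic interaction of $B_1(u_1^k)$ with $z^k+B_2(u_2^k)$. Split the first set into a fixed disk, of radius between $r_2$ and $r_1$, and the remaining ring. The potential of the disk is a polynomial on the core. The ring is at positive distance from the core. So only smooth integrands occur.

(c) The terms with kernels $R(\eta\,\cdot)$ and $\mathcal K_\eta^{kl}$, $k\neq l$. These are smooth in all variables, up to $\eta=0$.

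Write (b) and (c) in the variables $(\rho^2,\theta)$, in which the limits of integration are affine in $u$. Their second derivatives are then quadratic forms bounded by $C(|\dot x|+|\dot z|+\|\dot u\|_{L^2})^2$. The $(\dot x,\dot z)$ block depends continuously on $(\eta,x,z,u)$.

At $\eta=0$ and $u=0$, formula (4.1) gives
$$\Phi_0=\text{const}+\tfrac12(m\cdot\Gamma m)\,W_N(x)+\tfrac14(\Gamma_{11}-\Gamma_{12})\,m_2\sum_k|z^k|^2 .$$
Its Hessian at $(x_*,0)$ is positive definite under (4.5). Absorbing the cross terms, we obtain for small $\varepsilon$ and $\eta$
$$\Phi_\eta''\ge c(|\dot x|^2+|\dot z|^2)-C\|\dot u\|_{L^2}^2.\tag{4.7}$$

*Step 4: conclusion.* By (4.6) and (4.7),
$$E_\eta''\ge(c-C/L)\|\dot u\|_{H^1}^2+cL^{-1}(|\dot x|^2+|\dot z|^2)>0$$
for small $\eta$. So $\mathcal N$ contains only one minimizer. An isometry permuting the points $x_*^k$ preserves $E_\eta$ and (4.5). It therefore maps $\Omega_\eta$ to a minimizer in $\mathcal N$, which must be $\Omega_\eta$ itself. ∎

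By Theorem 3.4, the hypothesis on $M$ holds for $M=Nm(\tau)$ with $\tau\in(\tau_1,\tau_2)$. It also holds for all large $M$ in the second row of the table, unless two values of $N$ tie.

### 4.3 Hexagonal assemblies

We use the following case of [14, Theorem 1.1], rescaled to density $N$.

> Let $X\subset\mathbb R^2$ be $\Lambda_0$-periodic, with $N$ points $x^k$ per cell. Let $\Lambda$ be a triangular lattice of covolume $1/N$. Then for all $t>0$,
> $$\sum_{k=1}^N\ \sum_{y\in X\setminus\{x^k\}}e^{-|x^k-y|^2/4t}\ \ge\ N\sum_{y\in\Lambda\setminus\{0\}}e^{-|y|^2/4t}.\tag{4.8}$$

The passage from Gaussians to the Coulomb energy through the heat kernel is due to Petrache and Serfaty [15]. Muratov and Simon [12] have announced uniqueness and rigidity of the Coulomb minimizers by another method. We include a derivation from (4.8) of what we need.

**Lemma 4.3.** *Suppose $\Lambda_0$ is contained in a triangular lattice of covolume $1/N$. Then the minimizers of $W_N$ are the translates of such lattices, and they are nondegenerate.*

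*Proof.* We have $W_N=\int_0^\infty\big(\Theta_t-N(N-1)\big)\,dt$, where
$$\Theta_t(x)=\frac1{4\pi t}\sum_{k\ne l}\sum_{y\in\Lambda_0}e^{-|x^k-x^l+y|^2/4t}.$$
At distinct points the integral converges together with its derivatives. The left side of (4.8) differs from $4\pi t\,\Theta_t(x)$ by a term independent of $x$. So each compatible triangular lattice minimizes every $\Theta_t$, and hence $W_N$. Any other minimizer of $W_N$ gives equality in (4.8) for all $t$.

Let $t\to0$ in this equality. The minimal distance in $X$ must be the lattice spacing $a$, and on average a point has six neighbors at distance $a$. No point can have more than six. So each has exactly six, forming a regular hexagon. Thus $X$ contains a triangular lattice of spacing $a$, and equals it by density.

At such a lattice, $D^2\Theta_t\ge0$ for all $t$. If $D^2W_N[\dot x,\dot x]=0$, then $D^2\Theta_t[\dot x,\dot x]=0$ for all $t$. Extend $\dot x$ periodically to $X$, multiply by $t^3e^{a^2/4t}$, and let $t\to0$. We obtain
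$$(\dot x(y)-\dot x(y'))\cdot(y-y')=0\qquad\text{for all nearest neighbors }y,y'.$$
So $\dot x$ is an infinitesimal rigid motion on each lattice triangle. Adjacent triangles share the same motion. Being periodic, $\dot x$ is a translation. ∎

**Theorem 4.4.** *Let $\sigma_{02}=\sigma_{01}+\sigma_{12}$ and $0\le\Gamma_{12}<\min\{\Gamma_{11},\Gamma_{12}^*\}$. Let $M=Nm(\tau)$, with $\tau\in(\tau_1,\tau_2)$ and $N\geq2$. Suppose $\Lambda_0$ is contained in a triangular lattice of covolume $1/N$. Then for all sufficiently small $\eta$, every minimizer of $E_\eta$ is a translate of*
$$\bigcup_{y\in\Lambda/\Lambda_0}(y+\eta A_\eta),$$
*where $\Lambda$ is such a lattice and $A_\eta$ is a single core shell with areas $m(\tau)$. The cluster $A_\eta$ has the symmetries of a regular hexagon. As $\eta\to0$, its two boundary curves converge in $C^1$ to concentric circles.*

*Proof.* Theorem 3.4 and Lemma 4.3 verify the hypotheses of Theorem 4.2. So after a translation the minimizer is $\Lambda$-periodic, and the convergence follows from Theorem 4.1 and (4.1).

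On $\Lambda$-periodic clusters, $E_\eta$ involves $G$ only through $\sum_{y\in\Lambda/\Lambda_0}G(\cdot+y)$. This is the Green's function of $\mathbb R^2/\Lambda$, which is invariant under the point group of $\Lambda$. That group therefore maps the minimizer to minimizers in $\mathcal N$. By uniqueness in $\mathcal N$, it fixes the minimizer. ∎
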